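\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\om}{\omega}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\compm}{\circ_{\mathrm{m}}}
\newcommand{\bi}{\zeta^{\frac12}}

\title[Semi-classical flatness of half-form quantization]
{An elementary proof of the semi-classical flatness of half-form quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Geometric quantization, half-form bundle, Hitchin connection,
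almost complex structure}
\subjclass{53D50, 81S10, 58J50}

\begin{document}

\begin{abstract}
Charles proved that the half-form quantizations of a compact symplectic
manifold defined by different complex structures are related by natural
unitary maps, which compose correctly up to $O(k^{-1})$ and approximate the
parallel transport of a connection with curvature $O(k^{-1})$. We give a short
proof which uses no Fourier integral operators and no Bergman kernel
asymptotics. The connection is extended to the contractible space of almost
complex structures, so that everything follows from one curvature bound. This
bound is obtained by commuting covariant derivatives and integrating by parts.
It also shows that Toeplitz operators are intertwined to subprincipal order.
\end{abstract}

\maketitle

\section{Introduction}

The K\"ahler quantization of a compact symplectic manifold involves an
auxiliary complex structure, and it is an old problem to compare the quantum
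spaces given by two such structures. Ginzburg and Montgomery \cite{GM} showed
that an exact and natural comparison is in general impossible. Foth and Uribe
\cite{FU} found that the curvature of the $L^2$ connection on the bundle of
quantum spaces does not even vanish in the semi-classical limit. Charles
\cite{Ch} discovered that it does once half-forms are included. The purpose
of this paper is to prove his result by elementary means.

\subsection{Quantization with half-forms}

Throughout, $(M,\om)$ is a compact connected symplectic manifold of dimension
$2n$, and $L\to M$ is a Hermitian line bundle with a unitary connection of
curvature $-i\om$. Let $\J$ be the set of almost complex structures $j$ for
which $g_j=\om(\cdot,j\cdot)$ is a Riemannian metric, and put
$K_j=\Lambda^{n,0}_jT^*M$. A \emph{half-form bundle} is a triple
$a=(j_a,\delta_a,\varphi_a)$, where $j_a\in\J$, $\delta_a$ is a line bundle
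and $\varphi_a:\delta_a^2\to K_{j_a}$ is an isomorphism. Through $\varphi_a$,
the bundle $\delta_a$ inherits a metric. If $j_a$ is integrable it also
inherits a holomorphic structure. In that case we call $a$ integrable and set
\[
\Q_k(a)=H^0(M,L^k\otimes\delta_a),\qquad k=1,2,\dots
\]
Scalar products of sections are taken with the Liouville measure, and all
estimates of operators are in operator norm.

Charles defined morphisms $\Psi:a\to b$ between half-form bundles with
possibly different complex structures, and a composition $\compm$ of such
morphisms. We recall them in section \ref{sec:prel}. An automorphism $\Phi$ of
$L$ preserving the metric and the connection covers a symplectomorphism. It
acts by pull-back, denoted $\Phi^*$, on half-form bundles, morphisms and
sections.

\subsection{Main results}

The next two statements are theorems 1.1 and 1.2 of \cite{Ch}. We include in
the first one the naturality which is stated there separately.

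\begin{theo}\label{theo:1}
To each morphism $\Psi:a\to b$ of integrable half-form bundles one can
associate operators $U_k(\Psi):\Q_k(a)\to\Q_k(b)$, unitary for large $k$, in
such a way that
\[
U_k(\Psi')\,U_k(\Psi)=U_k(\Psi'\compm\Psi)+O(k^{-1})
\]
whenever $\Psi$ and $\Psi'$ are composable. Moreover
$U_k(\Phi^*\Psi)\,\Phi^*=\Phi^*\,U_k(\Psi)$ for every automorphism $\Phi$ and
large $k$.
\end{theo}

Now let $(a_u)$ be a smooth family of integrable half-form bundles. As in
\cite[section 7]{Ch}, when we speak of the bundle $\Q_k$ it is understood that
the spaces $\Q_k(a_u)$ form a smooth vector bundle. Over a compact parameter
space this is automatic for large $k$.

\begin{theo}\label{theo:2}
For every $k$, the bundle $\Q_k$ carries a canonical unitary connection
$\nabla^{\Q_k}$, given by \eqref{eq:can} below. These connections have the
following properties.
\begin{itemize}
\item For any two tangent vectors $\eta,\mu$ at a point of the parameter
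space, the curvature $R^{\Q_k}(\eta,\mu)$ is $O(k^{-1})$.
\item Let $(a_t)_{t\in[0,1]}$ be the restriction of the family to a smooth
curve, and let $\Psi_t:a_0\to a_t$ be the continuous family of morphisms
starting at the identity. Then parallel transport along the curve is
$U_k(\Psi_1)+O(k^{-1})$.
\end{itemize}
\end{theo}

The proof in \cite{Ch} starts from the microlocal description of the Szeg\"o
projector \cite{BS}. It builds, by complex stationary phase, one symbolic
calculus for the operators $U_k(\Psi)$ and a larger one for the curvature.
Later, Ma and Zhang \cite{MZ} expanded the curvature of the $L^2$ connection,
and Ioos \cite{Io} its parallel transport, the latter also for almost complex
structures. Both works rest on the Bergman kernel expansions described in
\cite{MM07}. An elementary proof of asymptotic flatness was given by Charles
\cite{Ch16} for Hitchin's connection with half-forms \cite{AGL}. It is the
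closest precedent for our argument, but that connection is defined only for
special families of complex structures.

We use three observations. First, $\J$ is contractible. If the connection can
be extended to $\J$ with curvature $O(k^{-1})$, then $U_k(\Psi)$ can be
\emph{defined} by parallel transport, even when $j_a$ and $j_b$ are not joined
by integrable structures, and both theorems follow. Second, one can add to the
connection on smooth sections a second order operator which does not change
$\nabla^{\Q_k}$, and after which the quantum bundle has second fundamental
form $O(k^{-1/2})$. Third, this crude bound is enough, because the Gauss
equation is quadratic in the second fundamental form. The only analytic
results that we quote are the basic spectral theory of elliptic operators, for
fixed $k$, and the Bochner--Kodaira--Nakano inequality.

The ingredients have a history. The second order operator is modelled on those
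of Hitchin \cite{Hi} and Axelrod, Della Pietra and Witten \cite{ADW}.
Connections of similar shape acting on all smooth sections appear in
\cite{Wi,AG}. The cancellation produced by half-forms is the one known for
vector spaces \cite{Wo,KW}. The use of small eigenvalues for almost complex
structures goes back to Guillemin and Uribe \cite{GU}, see also \cite{MM02},
and we reprove the weak form of their spectral gap that we need. The kernel
methods give more than theorems \ref{theo:1} and \ref{theo:2}, namely complete
asymptotic expansions and the Fourier integral structure of parallel
transport. We do not recover these.

Section \ref{sec:prel} contains the definitions. The curvature bound is stated
in section \ref{sec:bundle}, and the two theorems are deduced from it in
section \ref{sec:main}. Section \ref{sec:toep} is a complement on Toeplitz
operators which is not used elsewhere. The bound is proved in sections
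\ref{sec:lemmas} and \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

\subsection{Segments}
Given a Riemannian metric $g$, write $\om=g(A\cdot,\cdot)$ and set
$j(g)=A(-A^2)^{-1/2}$. Then $j(g)\in\J$ depends smoothly on $g$, and
$j(g_j)=j$. So any $j,j'\in\J$ are joined by the smooth path
\[
[j,j']_t=j\bigl((1-t)g_j+tg_{j'}\bigr),\qquad t\in[0,1],
\]
which we call a segment. Symplectomorphisms send segments to segments.

\subsection{Morphisms of half-form bundles}\label{sec:morph}
The definitions in this paragraph are those of \cite{Ch}. Let $p_j$ be the
projection of complex $n$-forms onto their $(n,0)$ component for $j$. The form
$-i\om(Z,\bar Z)$ is positive on $T^{1,0}_j$ and negative on $T^{0,1}_{j'}$,
so these spaces are transverse and $p_j:K_{j'}\to K_j$ is an isomorphism. Let
$\Psi_{j,j'}$ be its inverse, and define the function $\zeta$ by
\[
\Psi_{j,j''}=\zeta(j,j',j'')\,\Psi_{j',j''}\Psi_{j,j'}.
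\]
The compatible complex structures of $T_xM$ form a contractible space. Hence
$\zeta$ has a unique continuous square root with $\bi(j,j,j)=1$. It is smooth,
and $\bi(j,j',j')=1$. A \emph{morphism} $\Psi:a\to b$ is an isomorphism
$\delta_a\to\delta_b$ such that $\varphi_b\Psi^2=\Psi_{j_a,j_b}\varphi_a$. Its
composition with $\Psi':b\to c$ is
$\Psi'\compm\Psi=\bi(j_a,j_b,j_c)\,\Psi'\Psi$.

Call a morphism \emph{strict} if $j_a=j_b$. It is then an ordinary isomorphism
of square roots of $K_{j_a}$, and preserves every structure that they inherit
from $K_{j_a}$. For $j\in\J$ and any morphism $\Psi:a\to b$, put
\[
a[j]=(j,\delta_a,\Psi_{j_a,j}\varphi_a),\qquad
\Psi[j]=\bi(j_a,j_b,j)\,\Psi .
\]
Then $\Psi[j]$ is a strict morphism $a[j]\to b[j]$, because
\[
\Psi_{j_b,j}\,\varphi_b\,\Psi[j]^2
=\zeta(j_a,j_b,j)\,\Psi_{j_b,j}\Psi_{j_a,j_b}\varphi_a
=\Psi_{j_a,j}\varphi_a .
\]
In particular $\Psi=\Psi[j_b]$ is a strict morphism from $a[j_b]$ to
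$b[j_b]=b$.

\subsection{Families}\label{sec:fam}
A smooth family of half-form bundles over $B$ consists of a smooth family
$(j_u)_{u\in B}$ in $\J$ and a square root $\delta$ of the line bundle
$K=(K_{j_u})$ over $B\times M$. Curvature and parallel transport involve at
most two parameters. So we take $B=[0,1]^d$, and $\eta,\mu$ denote constant
vector fields on $B$.

On the pull-back of $TM$ to $B\times M$, let $D^0$ be the connection equal to
the Levi-Civita connection of $g_{j_u}$ on each slice $\{u\}\times M$ and to
the ordinary derivative along $B$. The average
$D=\frac12(D^0+j^{-1}\circ D^0\circ j)$ commutes with $j$. Both of its terms
preserve $g_j$ along $M$ and $\om$ along $B$, so $D$ is unitary. Along $B$ we
have
\[
D_\eta=\partial_\eta+\theta_\eta,\qquad
\theta_\eta=-\tfrac12\,j\,\partial_\eta j .
\]
Here $\theta_\eta$ is a section of $\mathfrak{sp}(TM,\om)$ which anticommutes
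with $j$, and
\begin{equation}\label{eq:Dj}
\partial_\eta j+[\theta_\eta,j]=0 .
\end{equation}
The curvature
\begin{equation}\label{eq:F}
F=[D_\eta,D_\mu]
=\partial_\eta\theta_\mu-\partial_\mu\theta_\eta+[\theta_\eta,\theta_\mu]
\end{equation}
commutes with $j$. For such an endomorphism, $\tr$ denotes the trace on
$T^{1,0}$.

The connection $D$ induces unitary connections on $K=\det(T^{1,0})^*$, on
$\delta$ and on $L^k\otimes\delta\to B\times M$. We write $\nabla$ for all of
them. Since $L$ is pulled back from $M$, on $L^k\otimes\delta$ we have
\begin{equation}\label{eq:curvdelta}
[\nabla_\eta,\nabla_\mu]=-\tfrac12\tr F .
\end{equation}
On a slice where $j_u$ is integrable, $D=D^0$ and $\nabla$ is the Chern
connection. For an integrable family, with $\Pi_k$ the orthogonal projector
onto $\Q_k$, the canonical connection is
\begin{equation}\label{eq:can}
\nabla^{\Q_k}_\eta=\Pi_k\nabla_\eta .
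\end{equation}
It is unitary because the Liouville measure does not depend on $u$.

This is the connection of \cite[section 7]{Ch}. Indeed $\theta_\eta$ sends
$(n,0)$-forms to $(n-1,1)$-forms, so $\nabla_\eta=p_j\partial_\eta$ on $K$.
Along a curve, the covariant derivative at $t=0$ is therefore
$\frac{d}{dt}\Psi_{j_0,j_t}^{-1}\alpha_t$ on $K$, and
$\frac{d}{dt}\Psi_t^{-1}s_t$ on $L^k\otimes\delta$, with $\Psi_t$ as in
theorem \ref{theo:2}. The latter is the definition used there.

\section{The quantum space bundle for almost complex structures}
\label{sec:bundle}

Fix a family over $B$, not necessarily integrable. On each slice let $\db$ be
the $(0,1)$ part of $\nabla$ on $L^k\otimes\delta$, and let
\[
H=\db^*\db=\sum_r\nabla_{\bar Z_r}^*\nabla_{\bar Z_r}.
\]
Here and below $(Z_r)$ is a local frame of $T^{1,0}$ with
$\om(Z_r,\bar Z_l)=i\delta_{rl}$. The operator $H$ is elliptic and
non-negative. Let $\Hi_k$ be the sum of its eigenspaces with eigenvalue at most
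$k/2$, and $P$ the orthogonal projector onto $\Hi_k$.

Let $(e_p)$ be a real local frame of $TM$, and define $(e^p)$ by
$\om(e^p,e_q)=\delta^p_q$. The bivector
\begin{equation}\label{eq:biv}
\sum_p e_p\otimes e^p=i\sum_r\bigl(Z_r\otimes\bar Z_r-\bar Z_r\otimes Z_r\bigr)
\end{equation}
is antisymmetric and invariant under $\mathfrak{sp}(TM,\om)$. So for any
section $A$ of $\mathfrak{sp}(TM,\om)$ over $B\times M$, the real tensor
\begin{equation}\label{eq:G}
G_A=\sum_p Ae_p\otimes e^p=-\sum_p e_p\otimes Ae^p
\end{equation}
is symmetric. Hence the operator
\[
\rho(A)=\frac{1}{2ik}\sum_p\nabla_{Ae_p}^*\nabla_{e^p}
\]
is independent of the frame and formally skew-adjoint. We set
\[
\hn_\eta=\nabla_\eta+\rho(\theta_\eta),\qquad
\nabla^{\Hi_k}_\eta=P\,\hn_\eta .
\]
Both are compatible with the $L^2$ scalar product.

\begin{theo}\label{theo:curv}
For large $k$, $\Hi_k$ is a smooth vector bundle of finite rank over $B$, and
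the following hold.
\begin{enumerate}
\item[(i)] Wherever $j_u$ is integrable, $\Hi_k=\Q_k$ and
$P\rho(\theta_\eta)P=0$. In particular $\nabla^{\Hi_k}=\nabla^{\Q_k}$ for an
integrable family.
\item[(ii)] The curvature $R^{\Hi_k}(\eta,\mu)$ is $O(k^{-1})$, uniformly on
$B$.
\end{enumerate}
\end{theo}

We give the proof in section \ref{sec:proof} and draw the consequences first.
The construction involves no choices. It therefore commutes with smooth changes
of parameters, with smooth families of strict morphisms, and with the pull-backs
$\Phi^*$.

Suppose that $B=[0,1]^2$, with coordinates $(t,\tau)$, and let $T_\tau$ be the
parallel transport from $(0,\tau)$ to $(1,\tau)$. If a section $s$ of $\Hi_k$
is parallel in $t$, then
$\nabla^{\Hi_k}_t\nabla^{\Hi_k}_\tau s=R^{\Hi_k}(\partial_t,\partial_\tau)s$.
Parallel transport being unitary, integration in $t$ gives
\begin{equation}\label{eq:duhamel}
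\bigl\|(\nabla^{\Hi_k}_\tau s)(1,\tau)
-T_\tau(\nabla^{\Hi_k}_\tau s)(0,\tau)\bigr\|
\le Ck^{-1}\|s(0,\tau)\| .
\end{equation}

For a half-form bundle $a$ and a smooth path $\gamma$ in $\J$, let
$T^a_\gamma$ be the parallel transport in $\Hi_k$ for the family
$a[\gamma(t)]$. It is defined and unitary for large $k$.

\begin{cor}\label{cor:path}
If $\gamma$ and $\gamma'$ have the same endpoints, then
$T^a_\gamma=T^a_{\gamma'}+O(k^{-1})$.
\end{cor}

\begin{proof}
Take the family $a[j_{t,\tau}]$ with $j_{t,\tau}=[\gamma(t),\gamma'(t)]_\tau$.
It is constant on the sides $t=0$ and $t=1$, so
$\nabla^{\Hi_k}_\tau=\partial_\tau$ there. With $s(0,\tau)=s_0$ fixed,
\eqref{eq:duhamel} reads $\|\partial_\tau T_\tau s_0\|\le Ck^{-1}\|s_0\|$.
Integrate in $\tau$.
\end{proof}

\section{Proof of theorems \ref{theo:1} and \ref{theo:2}}\label{sec:main}

Write $T^a_{bc}$ for $T^a_\gamma$ when $\gamma$ is the segment $[j_b,j_c]$.
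Let $\Psi:a\to b$ be a morphism of integrable half-form bundles. By theorem
\ref{theo:curv}(i), for large $k$ the operator $T^a_{ab}$ is unitary from
$\Q_k(a)$ to $\Q_k(a[j_b])$. The strict morphism $\Psi:a[j_b]\to b$ maps the
latter space unitarily onto $\Q_k(b)$. We define
\[
U_k(\Psi)=\Psi\,T^a_{ab},
\]
and put $U_k(\Psi)=0$ for the finitely many remaining $k$. Naturality holds
because segments and $\nabla^{\Hi_k}$ both commute with $\Phi^*$.

Let $\Psi':b\to c$ be a second morphism. The strict morphisms
$\Psi[j]:a[j]\to b[j]$ intertwine parallel transports, so
$T^b_{bc}\Psi=\Psi[j_c]T^a_{bc}$. Also $\Psi'\,\Psi[j_c]=\Psi'\compm\Psi$ by
definition. Thus
\[
U_k(\Psi')U_k(\Psi)=\Psi'\,T^b_{bc}\,\Psi\,T^a_{ab}
=(\Psi'\compm\Psi)\,T^a_{bc}T^a_{ab}.
\]
Apply corollary \ref{cor:path} to a smooth parametrization of the broken path
$j_a\to j_b\to j_c$. It gives $T^a_{bc}T^a_{ab}=T^a_{ac}+O(k^{-1})$, which
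proves theorem \ref{theo:1}.

The first assertion of theorem \ref{theo:2} is theorem \ref{theo:curv} for a
two-parameter subfamily tangent to $\eta$ and $\mu$. For the second, let
$\gamma(t)$ be the complex structure of $a_t$. The $\Psi_t$ form a family of
strict morphisms $a_0[\gamma(t)]\to a_t$, which is smooth since its square is.
So the parallel transport in $\Q_k$ is $\Psi_1T^{a_0}_\gamma$. By corollary
\ref{cor:path} this equals $U_k(\Psi_1)+O(k^{-1})$. \qed

\section{Toeplitz operators}\label{sec:toep}

Let $a$ be integrable, and let $\Delta_a$ be the holomorphic Laplacian, equal
to $\sum\partial_{z_r}\partial_{\bar z_r}$ at a point where
$\om=i\sum dz_r\wedge d\bar z_r$. For $f\in\Ci(M)$ set
\[
\Op^a_k(f)=\Pi_k\bigl(f-\tfrac{1}{2k}\Delta_af\bigr):\Q_k(a)\to\Q_k(a).
\]
In the terminology of \cite{Ch}, a Toeplitz operator with principal symbol
$f_0$ and subprincipal symbol $f_1$ equals
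$\Op^a_k(f_0)+k^{-1}\Op^a_k(f_1)+O(k^{-2})$. The next statement thus says that
$U_k(\Psi)$ respects both symbols, as in \cite[theorem 5.1]{Ch}. The proof uses
the interpretation of $\Op^a_k(f)$ as a moment from \cite[section 8]{Ch}, and
Tuynman's integration by parts \cite{Tu}.

\begin{prop}
For any morphism $\Psi:a\to b$ of integrable half-form bundles,
\[
\Op^b_k(f)\,U_k(\Psi)=U_k(\Psi)\,\Op^a_k(f)+O(k^{-2}).
\]
\end{prop}

\begin{proof}
We may take $f$ real. Define $X$ by $\om(X,\cdot)+df=0$. Its flow lifts to
automorphisms $\Phi_\tau$ of $L$ whose pull-backs are generated on $L^k$ by
$\nabla_X+ikf$. For the K\"ahler structure $j_a$, put
$h=\operatorname{div}X^{1,0}=i\Delta_af$. The Levi-Civita connection has no
torsion, so $p_{j_a}\mathcal{L}_X=\nabla_X+h$ on $K_{j_a}$. Hence, in the
family $\Phi_\tau^*a$,
\[
\nabla_\tau\Phi_\tau^*s\,\big|_{\tau=0}=(\nabla_X+ikf+\tfrac12h)s .
\]
Integration by parts gives $\Pi_k\nabla_X\Pi_k=-\Pi_kh\Pi_k$. So for
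$s\in\Q_k(a)$ we get
$\nabla^{\Hi_k}_\tau\Phi_\tau^*s|_{\tau=0}=ik\Op^a_k(f)s$, and the same holds
for $a[j_b]$.

Now let $s_t$ be parallel for the family $a[j_t]$, where $j_t=[j_a,j_b]_t$.
Then $\Phi_\tau^*s_t$ is parallel in $t$ for the family $\Phi_\tau^*(a[j_t])$.
Apply \eqref{eq:duhamel} at $\tau=0$, divide by $k$, and compose with $\Psi$.
\end{proof}

\section{Preliminaries for the proof of theorem \ref{theo:curv}}
\label{sec:lemmas}

From now on, a vector field is a section of $TM\otimes\C$ over $B\times M$
independent of $k$. All constants are independent of $k$ and of $u\in B$. Let
$\A_m$ be the space of finite sums of operators
\[
k^l f\,\nabla_{X_1}\cdots\nabla_{X_p},\qquad l,p\ge0,\quad 2l+p\le m,
\]
regarded as sequences in $k$, where $f\in\Ci(B\times M)$ and the $X_i$ are
vector fields. By a partition of unity, membership in $\A_m$ can be checked
locally. Since $L^k$ has curvature $-ik\om$ and $\delta$ does not depend on
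$k$, we have
\begin{equation}\label{eq:ccr}
[\nabla_X,\nabla_Y]\equiv-ik\,\om(X,Y)\mod\A_1,
\end{equation}
\begin{equation}\label{eq:adj}
[\nabla_\eta,\nabla_X]\equiv\nabla_{\partial_\eta X},\qquad
\nabla_X^*\equiv-\nabla_{\bar X}\mod\A_0 .
\end{equation}
Thus $\A_m$ is stable under formal adjoints and under $[\nabla_\eta,\cdot\,]$.
Also $\A_m\A_{m'}\subset\A_{m+m'}$ and $\rho(A)\in k^{-1}\A_2$. Our error terms
will lie in
\[
\Ng=k^{-2}\A_3,
\]
a space which contains $k^{-1}\A_1$.

The first lemma says that, up to such errors, $\rho$ obeys the rules of the
infinitesimal metaplectic representation.

\begin{lem}\label{lem:alg}
Let $A,A'$ be sections of $\mathfrak{sp}(TM,\om)$ and $X$ a vector field.
\begin{enumerate}
\item[(a)] $[\rho(A),\nabla_X]\equiv\nabla_{AX}$ modulo $k^{-1}\A_2$.
\item[(b)] $[\rho(A),\rho(A')]\equiv\rho([A,A'])$ and
$[\nabla_\eta,\rho(A)]\equiv\rho(\partial_\eta A)$ modulo $\Ng$.
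\item[(c)] If $A$ commutes with $j$, then locally
\[
\rho(A)\equiv\tfrac12\tr A-\frac1k\sum_r\nabla_{AZ_r}\nabla_{\bar Z_r}
\mod k^{-1}\A_1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:adj},
\begin{equation}\label{eq:rho}
\rho(A)\equiv\frac{i}{2k}\sum_p\nabla_{Ae_p}\nabla_{e^p}\mod k^{-1}\A_1 .
\end{equation}
Note that, modulo $\A_1$, a sum $\sum\nabla_{X_p}\nabla_{Y_p}$ depends only on
the tensor $\sum X_p\otimes Y_p$.

(a) By \eqref{eq:ccr}, modulo $k^{-1}\A_2$ the commutator equals
\[
\tfrac12\sum_p\om(e^p,X)\nabla_{Ae_p}+\tfrac12\sum_p\om(Ae_p,X)\nabla_{e^p}.
\]
The first sum is $\nabla_{AX}$, and so is the second since $G_A$ is symmetric.

(b) Use \eqref{eq:rho} for $A'$, the Leibniz rule and (a). Modulo $\Ng$,
\[
[\rho(A),\rho(A')]\equiv\frac{i}{2k}\sum_p
\bigl(\nabla_{AA'e_p}\nabla_{e^p}+\nabla_{A'e_p}\nabla_{Ae^p}\bigr).
\]
By \eqref{eq:G}, $\sum A'e_p\otimes Ae^p=-\sum A'Ae_p\otimes e^p$, which gives
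the first formula. The second follows from \eqref{eq:adj} and \eqref{eq:rho} in
a frame independent of $u$.

(c) By \eqref{eq:biv} and the symmetry of $G_A$, we have
$G_A=i\sum(AZ_r\otimes\bar Z_r+\bar Z_r\otimes AZ_r)$. Hence
\[
\rho(A)\equiv-\frac1k\sum_r\nabla_{AZ_r}\nabla_{\bar Z_r}
-\frac{1}{2k}\sum_r[\nabla_{\bar Z_r},\nabla_{AZ_r}]\mod k^{-1}\A_1.
\]
By \eqref{eq:ccr} the last sum is $-k\tr A$ modulo $\A_1$.
\end{proof}

In an orthonormal frame $e^p=-je_p$, so $-ik\rho(j)=\frac12\nabla^*\nabla$,
with $\nabla$ taken along $M$. For $A=j$, part (c) therefore gives
\begin{equation}\label{eq:H}
H\equiv-ik\rho(j)-\tfrac{nk}{2}=\tfrac12\nabla^*\nabla-\tfrac{nk}{2}\mod\A_1 .
\end{equation}
Then part (a) gives
\begin{equation}\label{eq:ladder}
[H,\nabla_X]\equiv-ik\nabla_{jX}\mod\A_2 .
\end{equation}
Any $E\in\A_1$ satisfies
$|\langle Es,s\rangle|\le\frac14\|\nabla s\|^2+C\|s\|^2$. So \eqref{eq:H} also
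implies, for all smooth sections $s$,
\begin{equation}\label{eq:energy}
\|\nabla s\|^2\le C\bigl(\langle Hs,s\rangle+k\|s\|^2\bigr).
\end{equation}

The second lemma contains all the estimates.

\begin{lem}\label{lem:est}
\leavevmode
\begin{enumerate}
\item[(a)] If $E\in\A_m$, then $EP$ and $PE$ are $O(k^{m/2})$.
\item[(b)] There is a constant $C_0$ with $\|HP\|\le C_0$. If $Z$ is a vector
field of type $(1,0)$, then $\nabla_{\bar Z}P$ and $P\nabla_Z$ are $O(1)$.
\item[(c)] If $N\in\Ng$, then $NP=O(k^{-1/2})$ and $PNP=O(k^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix finitely many real vector fields $Y_i$ on $M$ which span every tangent
space. Set
\[
\nu_m=\max\bigl\{k^{-p/2}\|\nabla_{Y_{i_1}}\cdots\nabla_{Y_{i_p}}P\|\ ;\
0\le p\le m\bigr\}.
\]
This is finite, since $\Hi_k$ is a finite dimensional space of smooth sections.
For $E\in\A_m$ we have $\|EP\|\le C_Ek^{m/2}\nu_m$.

Let $E$ be a product of $m$ operators $\nabla_{Y_i}$, and $s\in\Hi_k$ a unit
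vector. By \eqref{eq:ladder}, $[H,E]\in k\A_m+\A_{m+1}$. Since $Hs\in\Hi_k$ and
$\|Hs\|\le k/2$,
\[
\|HEs\|\le\|EHs\|+\|[H,E]s\|\le Ck^{m/2+1}\nu_{m+1}.
\]
Applying \eqref{eq:energy} to $Es$, we get
$\|\nabla Es\|^2\le Ck^{m+1}\nu_m\nu_{m+1}$. So
$\nu_{m+1}^2\le C\nu_m\nu_{m+1}$, that is, $\nu_{m+1}\le C\nu_m$. As
$\nu_0\le1$, each $\nu_m$ is bounded. This gives the bound on $EP$, and the
bound on $PE$ follows by taking adjoints.

(b) Let $Hs=\lambda s$ with $\|s\|=1$ and $\lambda\le k/2$. For $Z$ of type
$(1,0)$, \eqref{eq:ladder} says that
$E=[H,\nabla_{\bar Z}]+k\nabla_{\bar Z}$ lies in $\A_2$. We have
\[
(H+k-\lambda)\nabla_{\bar Z}s=Es .
\]
Now $H+k-\lambda\ge k/2$, and $\|Es\|\le Ck$ by (a). So
$\|\nabla_{\bar Z}s\|\le2C$. Taking for $Z$ the $(1,0)$ parts of the $Y_i$, we
obtain $\lambda=\|\db s\|^2\le C_0$. Thus $\|\db P\|^2=\|HP\|\le C_0$. This
bounds $\nabla_{\bar Z}P$, and also $P\nabla_Z$ by \eqref{eq:adj}.

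(c) The first bound is a case of (a). For the second we show that $PEP=O(k)$
for $E\in\A_3$. Splitting vector fields into types and using (b), we see that
$PEP=O(1)$ for $E\in\A_1$. Together with (a), this settles the case
$E\in k\A_1+\A_2$.

It remains to treat a product of three derivatives along vector fields of pure
type. By \eqref{eq:ccr}, the factors can be permuted modulo $k\A_1+\A_2$. So we
may assume that the product is $E'\nabla_{\bar Z}$ or $\nabla_ZE'$, with
$E'\in\A_2$ and $Z$ of type $(1,0)$. By (a) and (b), both
$(PE')(\nabla_{\bar Z}P)$ and $(P\nabla_Z)(E'P)$ are $O(k)$.
\end{proof}

\section{Proof of theorem \ref{theo:curv}}\label{sec:proof}

Let $k>2C_0$. By lemma \ref{lem:est}(b), $k/2$ is not an eigenvalue of $H$ for
any $u\in B$. Hence
\[
P=\frac{1}{2\pi i}\oint_{|z|=k/2}(z-H)^{-1}dz
\]
is a smooth family of smoothing projectors of finite rank, and $\Hi_k$ is a
smooth bundle (cf. \cite[section 9.2]{BGV}).

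\subsection{Integrable structures}
Suppose that $j_u$ is integrable. The Bochner--Kodaira--Nakano inequality
\cite[chapter VII]{De} states that
\[
\|\db\alpha\|^2+\|\db^*\alpha\|^2\ge(k-C)\|\alpha\|^2
\]
for $(0,1)$-forms $\alpha$ with values in $L^k\otimes\delta$, where $C$ is a
bound for the curvature of $\delta\otimes K^{-1}$. If $Hs=\lambda s$ with
$s\neq0$, the choice $\alpha=\db s$ gives $\lambda^2\ge(k-C)\lambda$. So for
$k>C+C_0$ the only possible eigenvalue in $[0,C_0]$ is $0$, and $\Hi_k=\Q_k$.

Since $\theta_\eta$ anticommutes with $j$, \eqref{eq:biv} shows that
$G_{\theta_\eta}$ has only components of type $(2,0)$ and $(0,2)$. If $s$ and
$s'$ are holomorphic, then $\nabla s\otimes\overline{\nabla s'}$ has type
$(1,1)$, so its contraction with $G_{\theta_\eta}$ vanishes. The integral of
this contraction is $2ik\langle\rho(\theta_\eta)s,s'\rangle$. This proves (i).

\subsection{The curvature}
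For a section $s$ of $\Hi_k$, let $S_\eta s=(1-P)\hn_\eta s$. This is the second
fundamental form, and it is linear over $\Ci(B)$. If $s'$ is another section,
differentiating $\langle S_\mu s,s'\rangle=0$ gives
$\langle\hn_\eta S_\mu s,s'\rangle=-\langle S_\mu s,S_\eta s'\rangle$. So
$\nabla^{\Hi_k}_\eta\nabla^{\Hi_k}_\mu=P\hn_\eta\hn_\mu+S_\eta^*S_\mu$, and we
obtain the Gauss equation
\begin{equation}\label{eq:gauss}
R^{\Hi_k}(\eta,\mu)=P\,[\hn_\eta,\hn_\mu]\,P+S_\eta^*S_\mu-S_\mu^*S_\eta .
\end{equation}

We first bound $S_\eta$. By lemma \ref{lem:alg}(b) and \eqref{eq:Dj},
\[
[\hn_\eta,\rho(j)]\equiv\rho\bigl(\partial_\eta j+[\theta_\eta,j]\bigr)=0
\mod\Ng .
\]
Also $[\hn_\eta,\A_1]\subset k^{-1}\A_3=k\Ng$. So \eqref{eq:H} gives
$[\hn_\eta,H]=kN$ with $N\in\Ng$. Since $H$ commutes with $P$, it follows that
on $\Hi_k$
\[
HS_\eta=S_\eta H-k(1-P)NP .
\]
The image of $S_\eta$ lies in $\Hi_k^\perp$, where $H\ge k/2$. By lemma
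\ref{lem:est},
\[
\tfrac k2\|S_\eta\|\le C_0\|S_\eta\|+Ck^{1/2}.
\]
Hence $S_\eta=O(k^{-1/2})$, and the last two terms of \eqref{eq:gauss} are
$O(k^{-1})$.

For the first term, \eqref{eq:curvdelta}, lemma \ref{lem:alg}(b) and
\eqref{eq:F} give
\[
[\hn_\eta,\hn_\mu]\equiv-\tfrac12\tr F+\rho(F)\mod\Ng .
\]
Since $F$ commutes with $j$, lemma \ref{lem:alg}(c) applies. The term
$\frac12\tr F$ in $\rho(F)$ cancels the curvature of the half-form bundle, and
locally there remains
\[
[\hn_\eta,\hn_\mu]\equiv-\frac1k\sum_r\nabla_{FZ_r}\nabla_{\bar Z_r}\mod\Ng .
\]
By a partition of unity, $[\hn_\eta,\hn_\mu]$ is thus the sum of an element
$N'$ of $\Ng$ and of finitely many operators $k^{-1}\nabla_Z\nabla_{\bar W}$,
with $Z$ and $W$ global vector fields of type $(1,0)$. By lemma \ref{lem:est},
$PN'P$ and $k^{-1}(P\nabla_Z)(\nabla_{\bar W}P)$ are both $O(k^{-1})$. This
proves (ii). \qed

\end{document}
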